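\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\U}{\mathrm{U}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\vv}{\hat{\upsilon}}
\newcommand{\ex}{\mathrm{e}}

\begin{document}

\title{Pairing by Exchange Interactions:\\ A Short Proof by Expansion in the Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
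\maketitle

\begin{abstract}
Two lattice fermions that can turn into a heavy boson form a bound state, even
if they repel each other. Bru, de Siqueira Pedra and Ramer dos Santos proved that
this state is unique, that its energy depends regularly on the quasi-momentum,
and that it is gapped and exponentially localized uniformly in the on-site
repulsion $\U$. We give a short proof of their theorem. It rests on one geometric
series, which converges at all energies below the essential spectrum and for all
$\U\in[0,\infty]$. The proof also gives the hard-core limit, explicit
localization constants, and a necessary and sufficient condition for the uniform
gap.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Exchange Interactions and Bound Pairs}

\noindent\textbf{Two fermions and one boson.} The model of \cite{BPR} describes
two fermions of opposite spin on $\Z^2$. They hop, repel each other, and can be
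converted into a single boson and back. The total quasi-momentum $k$ is
conserved, so the Hamiltonian is a direct integral of fibers $A(\U,k)$, where
$\U$ is the on-site repulsion. The ground state of a fiber is called a dressed
bound pair.\bigskip

\noindent\textbf{Physical context.} The model was proposed for cuprate
superconductors, with a bipolaron as the boson \cite{BDP1,BDP2}. In these
materials $\U$ is large. One therefore wants estimates that do not deteriorate in
the hard-core limit $\U\to\infty$.

\subsection{Mathematical Results}

\noindent\textbf{Previous results.} Ground states of special cases of the model
were analyzed in \cite{BDP1,BDP2}. The general result is \cite[Theorem 3.1]{BPR},
and we know of no proof other than the one given there. That proof finds the
eigenvalue with the Birman--Schwinger principle. It controls large $\U$ through a
rank-one resolvent formula, a separate argument by contradiction at $k=0$, and
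subsequences of minimizing quasi-momenta. Localization comes from Combes--Thomas
estimates. The convergence of eigenvectors and of group velocities then requires
monotone operator limits and the Arzel\`a--Ascoli theorem.\bigskip

\noindent\textbf{Expansion in the hopping.} None of these steps is needed. In the
relative coordinate of the pair, the fermionic part of a fiber is
$4\epsilon+V-K$, where $V\geq0$ is a potential and $K$ is a nearest-neighbor
hopping. The essential spectrum starts exactly at $4\epsilon-\Vert K\Vert$.
Hence the expansion of the resolvent in powers of $K$ converges at \emph{every}
energy below the essential spectrum, however large $V$ is. Its $n$-th term has
range $n$, which gives localization. It is analytic in $1/\U$ at $1/\U=0$, which
gives the hard-core limit.\bigskip

\noindent\textbf{The hard core as a fiber.} We regard $\U=\infty$ as one more
fiber Hamiltonian, obtained by deleting the origin from the lattice. The same
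argument finds its ground state. By the variational principle, its gap is a lower
bound for the gap at every finite $\U$.\bigskip

\noindent\textbf{Origin of the ingredients.} The tools are classical. The series
is the locator or random walk expansion \cite{Anderson,BFS}. Deducing the decay
of an inverse from approximations of finite range is the idea of \cite{DMS}. The
reduction to a scalar equation is the usual treatment of Friedrichs models
\cite{Friedrichs}; see, e.g., \cite{LK} for the two-dimensional torus. As in
\cite{BPR}, we use Weyl's theorem, monotonicity in $\U$, norm continuity in $k$
and the implicit function theorem. Our contribution is the observation that,
once the hard core is treated as a fiber, this one series does all the remaining
work.

\subsection{Concluding Remarks and Structure of the Paper}

Theorem \ref{main} is \cite[Theorem 3.1]{BPR}, extended to $\U=\infty$.
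Theorem \ref{hard} and Corollary \ref{dyn} recover Theorems 3.5, 3.6, 3.9 and
3.14 of that paper. In two degenerate situations the hypotheses of \cite{BPR}
have to be made precise, because the conclusions can otherwise fail; see Remarks
\ref{cancel} and \ref{zero}. Scattering of unbound pairs is a separate question
and is not treated here; see Remark \ref{unbound}.

Section \ref{setup} defines the fibers, Section \ref{results} states the results,
and Section \ref{technical} proves them. No result of \cite{BPR} is used. The
textbook facts on which we rely are stated in Section \ref{appendix}.

\begin{remark}[Notation]\mbox{ }\newline
We write $\ell^2\doteq\ell^2(\Z^2)$, with canonical basis $\{\ee_x\}$, and $|x|$
for the Euclidean norm. Functions on the torus $\T^2\doteq[-\pi,\pi)^2$ are
identified with periodic functions on $\R^2$, and
$\mathbb{S}^2\doteq(-\pi,\pi)^2\setminus\{0\}$. The Fourier transform is
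$\hat f(p)\doteq\sum_x\ex^{ip\cdot x}f(x)$. In the symbol $C^m$, the index $m$
stands for a positive integer, for ``smooth'' or for ``real analytic''.
\end{remark}

\section{Setup of the Problem\label{setup}}

\subsection{Parameters of the Model}

Fix $\epsilon\geq0$ and $h_b\in[0,1/2]$. The repulsion
$\mathrm{u}:\Z^2\to[0,\infty)$ is summable. The exchange strength
$\upsilon:\Z^2\to\R$ is absolutely summable and even, so $\vv$ is real and
continuous. The functions $\pp_1,\pp_2:\Z^2\to\R$ satisfy
\[
N\doteq\sum_{x\in\Z^2}\ex^{\alpha_0|x|}\left(|\pp_1(x)|+|\pp_2(x)|\right)<\infty
\]
for some $\alpha_0>0$, and $\pp_2$ vanishes outside $(2\Z)^2$. Put
\[
d_k(x)\doteq\ex^{ik\cdot x}\pp_1(x)+\ex^{ik\cdot x/2}\pp_2(x)\ ,\qquad
\bb(k)\doteq h_b\epsilon\,(2-\cos k_1-\cos k_2)\ .
\]
As in \cite{BPR}, the vector $d_k\in\ell^2$ is assumed to be non-zero for every
$k$. The map $k\mapsto d_k$ is periodic. It is real analytic, since
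$\sum_xd_k(x)\ee_x$ converges uniformly for complex $k$ with
$|\mathrm{Im}\,k|<\alpha_0$.

\subsection{Fiber Hamiltonians in the Relative Coordinate}

The hopping operator $K_k$ on $\ell^2$ and the potential $V_\U$ are
\[
K_k\ee_y\doteq\frac{\epsilon}{2}\sum_{|z|=1}\left(1+\ex^{ik\cdot z}\right)\ee_{y+z}\ ,
\qquad
V_\U(x)\doteq\begin{cases}\mathrm{u}(x)&x\neq0\ ,\\ \mathrm{u}(0)+\U&x=0\ .\end{cases}
\]
For finite $\U\geq0$ let $\mathcal{X}_\U\doteq\ell^2$, and let
$\mathcal{X}_\infty\doteq\ell^2(\Z^2\setminus\{0\})\subseteq\ell^2$. Denote by
$\Pi_\U$ the orthogonal projection onto $\mathcal{X}_\U$. For $\U\in[0,\infty]$,
define on $\mathcal{X}_\U\oplus\C$ the bounded self-adjoint operator
\begin{equation}\label{A}
A(\U,k)\doteq\begin{pmatrix}L_{\U,k}&w_{\U,k}\\ \langle w_{\U,k},\cdot\,\rangle&\bb(k)\end{pmatrix},
\qquad
\begin{aligned}
L_{\U,k}&\doteq4\epsilon+V_\U-\Pi_\U K_k\ ,\\
w_{\U,k}&\doteq\vv(k)\,\Pi_\U d_k\ .
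\end{aligned}
\end{equation}
The Fourier transform turns $K_k$ into multiplication by
\begin{equation}\label{symbol}
\epsilon\sum_{j=1}^2\left(\cos p_j+\cos(p_j+k_j)\right)
=2\epsilon\sum_{j=1}^2c_j\cos(p_j+k_j/2)\ ,\qquad c_j\doteq\cos(k_j/2)\in[0,1]\ ,
\end{equation}
and $d_k$ into $p\mapsto\hat\pp_1(p+k)+\hat\pp_2(p+k/2)$. Thus, for finite $\U$,
(\ref{A}) is the fiber Hamiltonian of \cite[Section 2.4]{BPR} written in position
space. The hard-core fiber $A(\infty,k)$ is the compression of any of these to
$\mathcal{X}_\infty\oplus\C$.

\subsection{Threshold and Characteristic Function}

By (\ref{symbol}), $K_k$ has the purely essential spectrum
$[-\kappa(k),\kappa(k)]$, where
\[
\kappa(k)\doteq2\epsilon(c_1+c_2)=\Vert K_k\Vert\leq4\epsilon\ .
\]
The \emph{threshold} $\zz(k)\doteq4\epsilon-\kappa(k)$ is continuous on $\T^2$,
and $L_{\U,k}\geq\zz(k)$. Since $\bb(k)=2h_b\epsilon\sum_j(1-c_j^2)$ and
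$h_b\leq1/2$,
\begin{equation}\label{bz}
\zz(k)-\bb(k)\geq\epsilon\sum_{j=1}^2(1-c_j)^2\geq0\ ,\qquad\zz(0)=\bb(0)=0\ .
\end{equation}
We call $(\U,k)$ \emph{gapped} if $\bb(k)<\zz(k)$ or $w_{\U,k}\neq0$. For
$\epsilon>0$, (\ref{bz}) shows that
\begin{equation}\label{gapped}
(\U,k)\text{ is gapped}\quad\Longleftrightarrow\quad
k\neq0\ \text{ or }\ \vv(0)\,\Pi_\U(\pp_1+\pp_2)\neq0\ .
\end{equation}
For $\lambda<\zz(k)$ define the operator $R$ on $\ell^2$ and the real number
$\Phi$ by
\[
R(\U,k,\lambda)\doteq(L_{\U,k}-\lambda)^{-1}\Pi_\U\ ,\qquad
\Phi(\U,k,\lambda)\doteq\lambda-\bb(k)+\vv(k)^2\langle d_k,R(\U,k,\lambda)d_k\rangle\ .
\]
Finally, set $\E(\U,k)\doteq\min\sigma(A(\U,k))$.

\section{Main Results\label{results}}

\subsection{Spectral Properties}

\begin{theorem}[Spectrum and ground state of the fibers]\label{main}\mbox{ }\newline
Let $\epsilon>0$, $\U\in[0,\infty]$ and $k\in\T^2$.
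\begin{enumerate}
\item[i.)] $\sigma_{\mathrm{ess}}(A(\U,k))=4\epsilon+2\epsilon(c_1+c_2)[-1,1]$.
Its minimum is $\zz(k)$.

\item[ii.)] $\E(\U,k)$ is a simple eigenvalue, and $\E(\U,k)\leq\bb(k)$. Equality
holds iff $w_{\U,k}=0$, which for finite $\U$ means $\vv(k)=0$. If $(\U,k)$ is
gapped, then $\E(\U,k)$ lies below $\zz(k)$, is the only spectral value to do so,
and has the eigenvector
\[
\Psi(\U,k)\doteq(\psi_{\U,k},-1)\ ,\qquad
\psi_{\U,k}\doteq\vv(k)\,R(\U,k,\E(\U,k))\,d_k\ .
\]
Otherwise $k=0$ and $\E(\U,0)=\zz(0)=0$, with eigenvector $(0,-1)$.

\item[iii.)] If $\vv(0)\neq0$ and $\pp_1+\pp_2\notin\C\ee_0$, then
\[
g\doteq\inf_{\U\in[0,\infty]}\min_{k\in\T^2}\{\zz(k)-\E(\U,k)\}>0\ ,
\]
and for all $\U\in[0,\infty]$, $k\in\T^2$ and $x\in\Z^2$,
\begin{equation}\label{decay}
|\psi_{\U,k}(x)|\leq\frac{N\Vert\vv\Vert_\infty}{g}\,\ex^{-\alpha|x|}\ ,\qquad
\alpha\doteq\min\left\{\alpha_0,\ \ln\left(1+\frac{g}{4\epsilon}\right)\right\}.
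\end{equation}
If only $\vv(0)\neq0$ is assumed, the same holds with $\U$ restricted to any
bounded interval $[0,\U_*]$.

\item[iv.)] $\E(\U,\cdot)$ is continuous on $\T^2$. It is of class $C^m$ on
$\mathbb{S}^2$ whenever $\vv$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of (\ref{gapped}), (i) and (ii) are Proposition \ref{ground}, (iii) is
Proposition \ref{loc}, and (iv) follows from (\ref{lip}) and Proposition
\ref{reg}.
\end{proof}

\begin{theorem}[Characteristic equation and hard-core limit]\label{hard}\mbox{ }\newline
Let $\epsilon>0$, $\U\in[0,\infty]$ and $k\in\T^2$.
\begin{enumerate}
\item[i.)] If $(\U,k)$ is gapped, $\E(\U,k)$ is the unique zero of
$\Phi(\U,k,\cdot)$ in $(-\infty,\zz(k))$.

\item[ii.)] As $\U\to\infty$, $\Phi(\U,k,\cdot)\to\Phi(\infty,k,\cdot)$ pointwise
and $\E(\U,k)$ increases to $\E(\infty,k)$. If $(\infty,k)$ is gapped, then
$\Psi(\U,k)\to\Psi(\infty,k)$.

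\item[iii.)] The infimum of $\zz(k)-\E(\U,k)$ over all $k$ and all finite $\U$ is
positive iff $\vv(0)\neq0$ and $\pp_1+\pp_2\notin\C\ee_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) is in Proposition \ref{ground}, and (ii) is Proposition
\ref{limit}. Theorem \ref{main} (iii) gives one direction of (iii). If either
condition fails, then $(\infty,0)$ is not gapped, so
$\E(\U,0)\to\E(\infty,0)=\zz(0)$.
\end{proof}

\begin{remark}[The intersite condition]\label{cancel}\mbox{ }\newline
In \cite{BPR} the uniform gap is stated under the condition $r_\pp>0$, meaning
that $\pp_1$ or $\pp_2$ is non-zero somewhere off the origin. Section 4.4.1 there
identifies this with $d_k\notin\C\ee_0$ for all $k$, and the proofs use that
property. Our hypothesis is its case $k=0$. It follows from $r_\pp>0$ unless
$\pp_2=-\pp_1$ off the origin, and then the gap does close, by Theorem \ref{hard}
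(iii). An example with $d_k\neq0$ for all $k$ is $\pp_1=\ee_0+\chi$,
$\pp_2=-\chi$, where $\chi$ is the indicator function of $\{|x|=2\}$. So we obtain
\cite[Theorem 3.1 (iii)]{BPR} in every case in which it is true. Likewise, the
criterion for $\E(\infty,k)=\bb(k)$ in \cite[Theorem 3.5]{BPR}, and the case
$(\U,k)=(\infty,0)$ of \cite[Theorem 3.6]{BPR}, require $d_k\notin\C\ee_0$.
\end{remark}

\begin{remark}[Vanishing hopping]\label{zero}\mbox{ }\newline
The value $\epsilon=0$ is admitted in \cite{BPR}, and all of Section
\ref{technical} covers it. Then $\bb=\zz=0$, so $(\U,k)$ is gapped iff
$w_{\U,k}\neq0$. The isolated eigenvalue and its regularity are obtained at all
such points. The uniform gap holds iff $w_{\infty,k}\neq0$ for all $k$, and then
(\ref{decay}) holds with $\alpha=\alpha_0$. The zeros of $\vv$ do have to be
excluded. For $\epsilon=\U=0$ and $\mathrm{u}=0$ one finds
$\E(0,k)=-|\vv(k)|\,\Vert d_k\Vert$. At a simple zero of $\vv$ this function
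touches the essential spectrum and is not differentiable.
\end{remark}

\subsection{Dispersion Relation and Bound Pair Channel}

Let $\epsilon>0$. For finite $\U$, let $H_\U$ be the direct integral of the fibers
$A(\U,k)$ over $\T^2$. For $\U\in[0,\infty]$ and $\varphi\in L^2(\T^2)$, put
\[
(\mathfrak{P}_\U\varphi)(k)\doteq\varphi(k)\,\Psi(\U,k)/\Vert\Psi(\U,k)\Vert\ ,\qquad k\neq0\ .
\]

\begin{corollary}[Motion of dressed bound pairs]\label{dyn}\mbox{ }
\begin{enumerate}
\item[i.)] If $\vv\in C^1(\mathbb{S}^2)$, the group velocity on $\mathbb{S}^2$ is
\[
\nabla_k\E(\U,k)=-\Vert\Psi(\U,k)\Vert^{-2}\,(\nabla_k\Phi)(\U,k,\E(\U,k))\ ,
\qquad\U\in[0,\infty]\ ,
\]
and it converges to $\nabla_k\E(\infty,k)$ as $\U\to\infty$.

\item[ii.)] If $\vv$ is real analytic on $\mathbb{S}^2$, the Hessian of
$\E(\U,\cdot)$ is invertible almost everywhere in $\mathbb{S}^2$ or nowhere.

\item[iii.)] $\mathfrak{P}_\U$ is an isometry, and
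$\ex^{itH_\U}\mathfrak{P}_\U=\mathfrak{P}_\U\ex^{it\E(\U,\cdot)}$ for finite $\U$
and $t\in\R$. As $\U\to\infty$, this operator converges strongly to
$\mathfrak{P}_\infty\ex^{it\E(\infty,\cdot)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), differentiate $\Phi(\U,k,\E(\U,k))=0$ and use (\ref{dPhi}). The limit
follows from the joint regularity in Proposition \ref{reg}. For (ii), apply
(F4) of Section \ref{appendix} to the determinant of the Hessian on the connected
set $\mathbb{S}^2$. For (iii), note that $\Psi(\U,\cdot)$ is continuous away from
$k=0$, by Lemma \ref{series} and (\ref{lip}). The identity is the eigenvalue
equation in each fiber. The limit follows from Theorem \ref{hard} (ii) by
dominated convergence.
\end{proof}

\begin{remark}[Unbound pairs]\label{unbound}\mbox{ }\newline
We do not reprove \cite[Theorems 3.11 and 3.13]{BPR}. The first of these
identifies the range of the wave operators with the purely fermionic subspace,
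and this needs a correction when $\vv\neq0$. Indeed, the fiber wave operators map
into the orthogonal complement of the eigenvector $\Psi(\U,k)$. If
$\vv(k)\neq0$, the purely fermionic vector $(\psi_{\U,k},0)$ is not in that
complement.
\end{remark}

\section{Technical Results\label{technical}}

In this section $\epsilon\geq0$, and arguments are dropped when they are fixed.
Regularity in $\U\in[0,\infty]$ refers to the variable
$s\doteq(1+\U)^{-1}\in[0,1]$. At the endpoints it means that there is a local
extension with that regularity.

\subsection{The Hopping Expansion}

\begin{lemma}[Resolvent below the threshold]\label{series}\mbox{ }\newline
The operator $R$ is a real analytic function of $(\U,k,\lambda)$ for
$\U\in[0,\infty]$ and $\delta\doteq\zz(k)-\lambda>0$. Moreover,
\begin{equation}\label{kernel}
|\langle\ee_x,R\,\ee_y\rangle|\leq\frac1\delta
\left(\frac{\kappa}{\kappa+\delta}\right)^{|x-y|},\qquad x,y\in\Z^2\ .
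\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be multiplication by $(4\epsilon+V_\U(x)-\lambda)^{-1}$ on $\ell^2$, with
$1/\infty\doteq0$. Since $V_\U\geq0$ and $4\epsilon-\lambda=\kappa+\delta$, we have
$\Vert G\Vert\leq(\kappa+\delta)^{-1}$ and
$\Vert GK\Vert\leq q\doteq\kappa/(\kappa+\delta)<1$. We claim that
\begin{equation}\label{neumann}
R=(1-GK)^{-1}G=\sum_{n\geq0}(GK)^nG\ .
\end{equation}
The sum $S$ of the series satisfies $S=G+GKS$, so it maps into $\mathcal{X}_\U$.
Multiplying this identity by $4\epsilon+V_\U-\lambda$ on $\mathcal{X}_\U$ gives
$(L-\lambda)S=\Pi_\U$, that is, $S=R$.

The operator $G$ is diagonal and $K$ connects only nearest neighbors. Hence only
the terms with $n\geq|x-y|$ contribute to $\langle\ee_x,R\,\ee_y\rangle$. The
$n$-th term has norm at most $q^n/(\kappa+\delta)$, and
$(1-q)(\kappa+\delta)=\delta$. This proves (\ref{kernel}).

On $\ell^2(\Z^2\setminus\{0\})$, $G$ is the resolvent of the fixed operator
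$4\epsilon+\mathrm{u}$. At the origin it equals
\[
\frac{s}{1-s+s\,(4\epsilon+\mathrm{u}(0)-\lambda)}\ ,
\]
and the denominator is positive for all $s\in[0,1]$. So $G$ is analytic in
$(s,\lambda)$. As $K_k$ is a trigonometric polynomial in $k$ and inversion is
analytic, (\ref{neumann}) shows that $R$ is analytic.
\end{proof}

\subsection{Spectrum of the Fibers}

\begin{proposition}[Essential spectrum and ground state]\label{ground}\mbox{ }\newline
Let $\U\in[0,\infty]$ and $k\in\T^2$. Then
$\sigma_{\mathrm{ess}}(A)=4\epsilon+[-\kappa,\kappa]$, and $\E\leq\bb$ with
equality iff $w=0$.
\begin{enumerate}
\item[i.)] If $(\U,k)$ is gapped, then $\E<\zz$. It is the only spectral value of
$A$ below $\zz$ and the only zero of $\Phi$, and its eigenspace is $\C\Psi$.
\item[ii.)] Otherwise $\E=\bb=\zz$, and $\Phi$ has no zero. The vector $(0,-1)$
is an eigenvector for $\E$, and it spans the eigenspace if $\epsilon>0$.
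\end{enumerate}
\end{proposition}

\begin{proof}
Extend $A$ by zero to $\ell^2\oplus\C$ if $\U=\infty$. Since $\mathrm{u}$ vanishes
at infinity, $A$ differs from $(4\epsilon-K)\oplus0$ by a compact operator.
Weyl's theorem (F1) gives the essential spectrum, and shows that the spectrum
below $\zz$ consists of eigenvalues.

The expectation of $A$ in the vector $(0,1)$ is $\bb$, so $\E\leq\bb$. If
$\E=\bb$, the positive operator $A-\bb$ annihilates this vector, which means
$w=0$. Conversely, if $w=0$, then $A=L\oplus\bb\geq\bb$ by (\ref{bz}). Thus
$\E<\zz$ exactly when $(\U,k)$ is gapped.

For $\lambda<\zz$, solving the first row of $(A-\lambda)(\varphi,\zeta)=0$ and
inserting the result in the second gives the equivalent system
\[
\varphi=-\zeta\,R(\lambda)w\ ,\qquad\zeta\,\Phi(\lambda)=0\ .
\]
So the eigenvalues below $\zz$ are the zeros of $\Phi$, and the eigenspace of
such a zero $\lambda$ is spanned by $(R(\lambda)w,-1)$. There is at most one zero,
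because
\begin{equation}\label{dPhi}
\partial_\lambda\Phi=1+\Vert R(\lambda)w\Vert^2\geq1\ .
\end{equation}
This proves (i), and (ii) apart from simplicity. If $\epsilon>0$ in case (ii),
then $k=0$ and $A=L\oplus0$. By (\ref{symbol}), $4\epsilon-K_0$ is unitarily
equivalent to multiplication by an almost everywhere positive function. Hence
$\langle\varphi,L\varphi\rangle>0$ for $\varphi\neq0$, and the eigenvalue $0$ is
simple.
\end{proof}

\subsection{Uniform Gap and Exponential Localization}

Raising $\U$ increases the quadratic form of $A(\U,k)$, and passing to
$\U=\infty$ restricts it to a subspace. Also, $A(\U,k)-A(\U,k')$ equals
$A(0,k)-A(0,k')$ or a compression of it. The variational principle (F2) therefore
gives, for $0\leq\U\leq\U_*\leq\infty$,
\begin{align}
\E(\U,k)&\leq\E(\U_*,k)\ ,\label{mono}\\
|\E(\U,k)-\E(\U,k')|&\leq\Vert A(0,k)-A(0,k')\Vert\ .\label{lip}
\end{align}
Since $A(0,\cdot)$ is norm continuous on $\T^2$, each $\E(\U,\cdot)$ is
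continuous.

\begin{proposition}[Gap and localization]\label{loc}\mbox{ }\newline
Let $\U_*\in[0,\infty]$ be such that $(\U_*,k)$ is gapped for every $k$. Then
\[
g\doteq\inf_{\U\leq\U_*}\min_{k\in\T^2}\{\zz(k)-\E(\U,k)\}>0\ ,
\]
and (\ref{decay}) holds for all $\U\leq\U_*$, $k\in\T^2$ and $x\in\Z^2$.
\end{proposition}

\begin{proof}
By (\ref{mono}), $g$ is the minimum of $\zz-\E(\U_*,\cdot)$. This function is
continuous on the compact torus and positive by Proposition \ref{ground}, so
$g>0$. Now apply (\ref{kernel}) with $\lambda=\E(\U,k)$. Here $\delta\geq g$ and
$\kappa\leq4\epsilon$, whence $\kappa/(\kappa+\delta)\leq\ex^{-\alpha}$. Since
$\alpha\leq\alpha_0$,
\[
|\psi_{\U,k}(x)|\leq\frac{\Vert\vv\Vert_\infty}{g}\sum_{y\in\Z^2}\ex^{-\alpha|x-y|}|d_k(y)|
\leq\frac{N\Vert\vv\Vert_\infty}{g}\,\ex^{-\alpha|x|}\ .
\]
\end{proof}

\subsection{Regularity and Hard-Core Limit}

\begin{proposition}[Joint regularity]\label{reg}\mbox{ }\newline
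Let $(\U_0,k_0)\in[0,\infty]\times\T^2$ be gapped, and let $\vv$ be of class $C^m$
near $k_0$. Then $\E$ is of class $C^m$ in $(\U,k)$ near $(\U_0,k_0)$.
\end{proposition}

\begin{proof}
By Lemma \ref{series}, $\Phi$ is of class $C^m$ near its zero
$(\U_0,k_0,\E(\U_0,k_0))$. By (\ref{dPhi}) and the implicit function theorem (F3),
a $C^m$ branch of zeros $\xi(\U,k)$ passes through this point. Near $(\U_0,k_0)$
it stays below $\zz(k)$, by continuity. Proposition \ref{ground} then forces
$\xi=\E$.
\end{proof}

This completes the proof of Theorem \ref{main}. It remains to identify the
hard-core fiber with the limit $\U\to\infty$.

\begin{proposition}[Hard-core limit]\label{limit}\mbox{ }\newline
The assertions of Theorem \ref{hard} (ii) hold for all $\epsilon\geq0$ and
$k\in\T^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{series}, $R$ and $\Phi$ are jointly continuous, also at $\U=\infty$.
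By (\ref{mono}), $\E(\U,k)$ increases to some $\E_*\leq\E(\infty,k)\leq\zz(k)$. If
$\E_*=\zz(k)$, these three numbers coincide. Otherwise we may pass to the limit in
$\Phi(\U,k,\E(\U,k))=0$. This gives $\Phi(\infty,k,\E_*)=0$, so
$\E_*=\E(\infty,k)$ by Proposition \ref{ground}. If $(\infty,k)$ is gapped, then
$\E_*<\zz(k)$, and the continuity of $R$ gives $\Psi(\U,k)\to\Psi(\infty,k)$.
\end{proof}

\section{Appendix\label{appendix}}

We have used the following standard facts. Operators are bounded and
self-adjoint.
\begin{enumerate}
\item[(F1)] \emph{Weyl's theorem} \cite[Section XIII.4]{RS}. Two operators with
compact difference have the same essential spectrum. The rest of the spectrum
consists of isolated eigenvalues of finite multiplicity.

\item[(F2)] \emph{Variational principle} \cite[Section XIII.1]{RS}. One has
$\min\sigma(T)=\inf_{\Vert\varphi\Vert=1}\langle\varphi,T\varphi\rangle$.

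\item[(F3)] \emph{Implicit function theorem} \cite{KP}. Let $F$ be real-valued
and of class $C^m$ near $(a_0,\lambda_0)\in\R^n\times\R$, with
$F(a_0,\lambda_0)=0$ and $\partial_\lambda F(a_0,\lambda_0)\neq0$. Then there is a
$C^m$ function $\xi$ near $a_0$ with $\xi(a_0)=\lambda_0$ and $F(a,\xi(a))=0$.

\item[(F4)] \emph{Zeros of analytic functions} \cite{Mityagin}. A real analytic
function on a connected open subset of $\R^n$ either vanishes identically or has
a zero set of Lebesgue measure zero. This is needed only for Corollary \ref{dyn}
(ii).
\end{enumerate}

\end{document}
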